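\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\newcommand{\forb}{\mathrm{forb}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\ncols}[1]{\|#1\|}
\newcommand{\proof}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\title{One light corner and the boundary at $m^{k-2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k\ge3$ be given, and let $F$ be a $k$-rowed (0,1)-matrix in which columns may be repeated. Let $\forb(m,F)$ be the largest size of a family of subsets of $\{1,\ldots,m\}$ whose incidence matrix contains no row and column permutation of $F$. We determine exactly when $\forb(m,F)$ is $O(m^{k-2})$. For every other $F$ it is $\Omega(m^{k-1})$.

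The answer was known for $k=3$ and for matrices without repeated columns, and it is the one predicted by a conjecture of Anstee and Sali. That conjecture is now known to fail one step lower, so for $k\ge6$ we obtain the full range of exponents in which it always holds. The proof iterates an induction of Anstee and Lu that retains repeated columns up to a bounded multiplicity. The iteration produces many subcubes in which all corners but one are repeated many times.
\end{abstract}

\section{Introduction}

How many distinct subsets of $[m]=\{1,\ldots,m\}$ can be chosen before a prescribed trace is forced to appear? We work with incidence matrices, so rows are elements and columns are sets. All matrices are (0,1)-matrices. We write $\ncols{A}$ for the number of columns of $A$ and $\mu(\gamma,A)$ for the number of them equal to $\gamma$. A matrix is \emph{simple} if no column is repeated, and $\supp(A)$ is the simple matrix formed by the distinct columns of $A$.

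We write $F\prec A$, and call $F$ a \emph{configuration} of $A$, if some submatrix of $A$ becomes $F$ after permuting rows and columns. The matrix $F$ need not be simple. The function to be studied is
$$\forb(m,F)=\max\{\ncols{A}\,:\,A\hbox{ is simple and $m$-rowed, and }F\not\prec A\}.$$
Forbidding a family of matrices is defined in the same way. The survey \cite{survey} is the standard reference.

Concatenation is written $[M\,|\,N]$, and $t\cdot M$ is the concatenation of $t$ copies of $M$. The product $M\times N$ has one column for each way of placing a column of $M$ above a column of $N$. Let $K_q$ be the $q$-rowed simple matrix with all $2^q$ columns, and let $M^c$ be the (0,1)-complement of $M$. Let $I_n$ be the identity matrix, and let $T_n$ be the $n\times n$ matrix with 1's exactly on and above the diagonal. A \emph{$q$-fold product} is a product of $q$ factors, each equal to $I_n$, $I_n^c$ or $T_n$, with $n$ large.

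\begin{defn}
Let $X(F)$ be the least $q$ such that $F$ is a configuration of every $q$-fold product.
\end{defn}

Some $(X(F)-1)$-fold product avoids $F$, and so $\forb(m,F)$ is $\Omega(m^{X(F)-1})$. Note that $X(F^c)=X(F)$, because $T_{n-1}\prec T_n^c$.

\begin{conj}[\cite{AS05}]\label{grand}
For every $F$, $\forb(m,F)$ is $\Theta(m^{X(F)-1})$.
\end{conj}

Anstee, Sali and Wu \cite{ASW} have recently given counterexamples, so the question now is where the prediction is correct. For $k$-rowed $F$ the largest possible growth is $m^k$, by a result of F\"uredi (see \cite{survey}). The first boundary, between $m^k$ and $m^{k-1}$, was found in \cite{AFFS,AF11} and agrees with the conjecture.

We consider the second boundary: which $k$-rowed $F$ have $\forb(m,F)=O(m^{k-2})$? Anstee and Fleming \cite{AF10} answered this for simple $F$, and exact bounds for the extremal simple matrices are studied in \cite{AESS}. With repeated columns, the answer is known for $k=3$ \cite{AS05} and for special matrices, notably a 4-rowed case in \cite{ARS} and the multiples of two-columned matrices treated by Anstee and Lu \cite{AL}. We answer the question for all $k$ and all $F$.

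Fix $t\ge2$ at least as large as every column multiplicity of $F$, and put $p=k-2$. For a matrix $H$ and a $q$-rowed column $\alpha$, define
$$H*\alpha=\bigl[\,H\times\alpha\;\big|\;t\cdot(\supp(H)\times(K_q\setminus\alpha))\,\bigr].$$
Thus multiplicities are those of $H$ above $\alpha$, and are $t$ everywhere else. For a $p$-rowed column $\alpha$ of sum $s$, let
$$P_s=\left[\,t\cdot\begin{bmatrix}0\\0\end{bmatrix}\,\middle|\,\begin{matrix}1&0\\0&1\end{matrix}\,\right]*\alpha,\qquad
Q_s=\left[\,t\cdot\begin{bmatrix}1\\1\end{bmatrix}\,\middle|\,\begin{matrix}1&0\\0&1\end{matrix}\,\right]*\alpha .$$
As configurations these depend only on $s$. Finally let
$$U=t\cdot\left(\begin{bmatrix}0&0&1\\0&1&1\end{bmatrix}\times K_p\right).$$

\begin{thm}\label{main}
Let $k\ge3$ and let $F$ be $k$-rowed. The following are equivalent.
\begin{itemize}
\item[(a)] $\forb(m,F)$ is $O(m^{k-2})$.
\item[(b)] $X(F)\le k-1$.
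\item[(c)] $F\prec U$, $F\prec P_p$ and $F\prec Q_0$, and for each $s=0,1,\ldots,p-1$ either $F\prec P_s$ or $F\prec Q_{s+1}$.
\end{itemize}
If they hold, then $\forb(m,F)\le C_kt^3m^{k-2}$, where $C_k$ depends only on $k$. If they fail, then $\forb(m,F)$ is $\Omega(m^{k-1})$.
\end{thm}

The main work is to show that (b) implies (a). We start from the idea of Anstee and Lu \cite{AL}. When a row is deleted they keep the resulting repeated columns up to a fixed multiplicity, so that a column is lost only when it already has many copies. In Section~\ref{induction} we apply this $p$ times, each time remembering the multiplicity on the lighter side. That suffices when $F$ lies in every $P_s$ and every $Q_s$. Section~\ref{boundary} handles the other matrices by reducing them to a problem on three rows. Section~\ref{applications} gives further consequences and shows that the range of Theorem~\ref{main} cannot be extended.

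\section{Iterated Induction}\label{induction}

Let $A$ be simple and $m$-rowed. For $R\subseteq[m]$, let $A|_R$ be the restriction of $A$ to the rows $R$, with all repeated columns kept. For $S\subseteq R$, we write $(\beta,c)$ for the column that equals $\beta$ on $S$ and $c$ on $R\setminus S$. For a column $\alpha$ on $S$, the \emph{link} $L_R(S,\alpha)$ is the set of columns $c$ on $R\setminus S$ such that
$$\mu((\alpha,c),A|_R)\ge1\qquad\hbox{and}\qquad \mu((\beta,c),A|_R)\ge t\ \hbox{ for all }\beta\ne\alpha .$$
So a member of the link gives a subcube of $A|_R$ in which only the corner $\alpha$ may be light.

\begin{lemma}\label{iterate}
Let $p\ge0$ and $K\ge2^p$. Assume that every $R\subseteq[m]$ with $|R|\ge p$ satisfies
\begin{equation}\label{fewcubes}
\sum_{S\subseteq R,\ |S|=p}\ \sum_{\alpha}|L_R(S,\alpha)|\le K\binom{|R|}{p}.
\end{equation}
Then $\ncols{A}\le2tK\binom{m+p}{p}$.
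\end{lemma}

\proof Give $c\in L_R(S,\alpha)$ the weight $\min\{2t,\mu((\alpha,c),A|_R)\}$, and let $w_R(S,\alpha)$ be the total weight of the link. For $r\in R\setminus S$ we claim that
\begin{equation}\label{step}
w_R(S,\alpha)\le w_{R-r}(S,\alpha)+w_R(S+r,\alpha0)+w_R(S+r,\alpha1),
\end{equation}
where $\alpha i$ is $\alpha$ extended by $i$ in row $r$.

Fix a column $d$ on $R\setminus(S+r)$. Let $x_i$ be the weight in $L_R(S,\alpha)$ of $d$ extended by $i$ in row $r$, with $x_i=0$ if that column is not in the link. If $x_0+x_1>0$, then $d$ belongs to $L_{R-r}(S,\alpha)$ with weight at least $\min\{2t,x_0+x_1\}$.

Suppose that $x_0+x_1>2t$ and, by symmetry, that $x_1\ge x_0$. Then $x_0>0$ and $x_1>t$. Hence every pattern on $S+r$ other than $\alpha0$ occurs with $d$ at least $t$ times. So $d$ belongs to $L_R(S+r,\alpha0)$ with weight $x_0$, and $x_0\ge x_0+x_1-2t$. Summing over $d$ proves (\ref{step}).

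Let $W_j(R)$ be the sum of $w_R(S,\alpha)$ over all $j$-sets $S\subseteq R$ and all $\alpha$. If $|R|=n>j$, then summing (\ref{step}) over $S$, $\alpha$ and $r$ gives
$$(n-j)W_j(R)\le\sum_{r\in R}W_j(R-r)+(j+1)W_{j+1}(R).$$
Let $g_j(n)$ be the maximum of $W_j(R)/\binom nj$ over all $n$-sets $R$. Since $(n-j)\binom nj=n\binom{n-1}{j}=(j+1)\binom{n}{j+1}$, we obtain
$$g_j(n)\le g_j(n-1)+g_{j+1}(n).$$
We have $g_p(n)\le2tK$ by (\ref{fewcubes}), and $g_j(j)\le2t\cdot2^j\le2tK$ for $j\le p$. Pascal's identity and induction now give $g_j(n)\le2tK\binom{n+p-j}{p-j}$ for $j\le\min\{p,n\}$. As $A$ is simple, $\ncols{A}=g_0(m)$.\qed

For rows $u,v$ of $F$, we write $u\le v$ if this holds in every column, and $\bar v$ for the complement of $v$. Two distinct rows $u,v$ form an \emph{$I$-pair} if $u\le\bar v$, an \emph{$I^c$-pair} if $\bar u\le v$, and a \emph{$T$-pair} if $u\le v$ or $v\le u$. Thus $F\prec U$ exactly when $F$ has a $T$-pair. Also
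\begin{equation}\label{criterion}
\parbox{0.85\textwidth}{$F\prec P_s$ if and only if $F$ has an $I$-pair and there is a column $\sigma$ of sum $s$ on the other $p$ rows such that neither $10\sigma$ nor $01\sigma$ is repeated in $F$.}
\end{equation}
The same statement holds for $Q_s$ and $I^c$-pairs.

\begin{lemma}\label{pairs}
Assume $X(F)\le k-1$. Then $F$ has an $I$-pair, an $I^c$-pair and a $T$-pair, and $F$ is a configuration of each of $P_0,P_p,Q_0,Q_p$.
\end{lemma}

\proof In a copy of $F$ in a $(k-1)$-fold product, two rows lie in the same factor. The three products whose factors are all equal give the three pairs. In the product of $k-1$ identity matrices, a column is determined by the positions of $k-1$ of its 1's. So no column of $F$ of sum $k-1$ is repeated. By complementation, no column of sum 1 is repeated. Now apply (\ref{criterion}).\qed

A set $M$ of at least $7t$ distinct columns is an \emph{$I$-star with centre $z$} if:
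\begin{itemize}
\item[(S1)] in each row, fewer than $2t$ members of $M$ differ from the column $z$;
\item[(S2)] each $c\in M$ has a \emph{private row}, in which $c$ has a 1 while $z$ and all other members of $M$ have a 0.
\end{itemize}
An \emph{$I^c$-star} is the complement of an $I$-star. Call a link \emph{large} if it has at least $224t^2$ members.

\begin{lemma}\label{stars}
Assume $X(F)\le k-1$ and $F\not\prec A$. Let $L=L_R(S,\alpha)$ be large, where $|S|=p$ and $\alpha$ has sum $s$. Then $L$ contains a star with at least $|L|/(32t)$ members. If it is an $I$-star then $F\not\prec P_s$, and if it is an $I^c$-star then $F\not\prec Q_s$.
\end{lemma}

\proof No two rows carry three different patterns that each appear in at least $t$ members of $L$. Otherwise $A$ would contain $t\cdot(H\times K_p)$, where $H$ consists of these three patterns. Whichever pattern is missing from $H$, Lemma~\ref{pairs} would then give $F\prec A$.

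Suppose some row $r$ takes each value on at least $2t$ members of $L$. Let $L'$ be the members having the more common value in row $r$. Any other row takes some value at least $t$ times on $L\setminus L'$, so it takes one of its values fewer than $t$ times on $L'$. If there is no such $r$, put $L'=L$. In both cases $|L'|\ge|L|/2$, and there is a column $z$ for which $L'$ satisfies (S1).

For each $c\in L'$ with $c\ne z$, choose a row $r(c)$ in which $c$ differs from $z$. Keep at least $(|L'|-1)/2\ge|L|/8$ of these columns for which $z$ has the same entry in row $r(c)$. Join two kept columns $c\neq c'$ if $c'$ differs from $z$ in row $r(c)$, or vice versa. By (S1) this graph has average degree at most $4t-4$. It therefore has an independent set of size at least $|L|/(32t)\ge7t$, and such a set is a star.

On two private rows, an $I$-star shows $10$ once, $01$ once and $00$ at least $t$ times. Together with the rows $S$ this gives $P_s\prec A$, so $F\not\prec P_s$. An $I^c$-star gives $Q_s\prec A$ in the same way.\qed

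\noindent{\bf Proof of the upper bound in Theorem~\ref{main} when $F$ lies in every $P_s$ and every $Q_s$: } Let $X(F)\le k-1$ and $F\not\prec A$. By Lemma~\ref{stars} no link with $|S|=p$ is large. So Lemma~\ref{iterate} applies with $K=2^p\cdot224t^2$.\qed

By Lemma~\ref{pairs} and (\ref{criterion}), this case already contains the known results for $k=3$ and for simple $F$.

\section{The second boundary}\label{boundary}

This section first places Theorem~\ref{main} among the earlier results, and then completes its proof. Every $(k+1)$-fold product contains $t\cdot K_k$, so $X(F)\le k+1$. The bound of F\"uredi, the results of \cite{AFFS,AF11} and Theorem~\ref{main} cover the three largest values of $X(F)$; see Table~\ref{summary}.

\begin{cor}\label{top}
Conjecture~\ref{grand} holds for every $k$-rowed $F$ with $k\ge3$ and $X(F)\ge k-1$.
\end{cor}

\begin{table}[htb]
\centering
\begin{tabular}{|c|c|c|c|}
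\hline
$X(F)$ & matrices & $\forb(m,F)$ & reference\\
\hline\hline
$k+1$ & all & $\Theta(m^k)$ & F\"uredi, see \cite{survey}\\ \hline
$k$ & all & $\Theta(m^{k-1})$ & \cite{AFFS,AF11}\\ \hline
$k-1$ & simple & $\Theta(m^{k-2})$ & \cite{AF10}\\ \hline
$k-1$ & all & $\Theta(m^{k-2})$ & Theorem~\ref{main}\\ \hline
$k-2$ & some, for each $k\ge6$ & $\Omega(m^{k-5/2})$ & \cite{ASW}, see Theorem~\ref{sharp}\\ \hline
\end{tabular}
\caption{The largest growth rates for $k$-rowed $F$.}\label{summary}
\end{table}

When $F\not\prec P_s$, links may contain $I$-stars, and we must play several stars against each other. We will do so using four 3-rowed matrices:
$$G=\begin{bmatrix}0&0&0&0&1\\0&0&1&1&0\\0&1&0&1&1\end{bmatrix},\qquad
J=\left[\,t\cdot\begin{bmatrix}1&1&0&1\\1&0&1&1\\0&0&0&1\end{bmatrix}\,\middle|\,\begin{matrix}1&0\\0&1\\1&1\end{matrix}\,\right],$$
$$G'=\begin{bmatrix}0&0&0&1\\0&1&1&0\\1&0&1&1\end{bmatrix},\qquad
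J'=\left[\,t\cdot\begin{bmatrix}1&1\\1&0\\0&0\end{bmatrix}\,\middle|\,\begin{matrix}0&1&1&0\\1&1&0&1\\0&1&1&1\end{matrix}\,\right].$$
If the rows are named $u,v,w$, then $G$ lists all columns with $u\le\bar v$ and $u\le w$, and $G'$ lists all columns with $u\le\bar v\le w$. Both $\supp(J)$ and $\supp(J')$ list all columns with $\bar u\le v$.

\begin{lemma}\label{blocked}
Assume $X(F)\le k-1$ and $F\not\prec P_s$. Then $1\le s\le p-1$. Moreover, if $\beta$ is a $(p-1)$-rowed column of sum $s$, then:
\begin{itemize}
\item[(i)] $F\prec Q_{s+1}=J*\beta$;
\item[(ii)] $F\prec(t\cdot G)*\beta$;
\item[(iii)] $F\prec(t\cdot G')*\beta$ or $F\prec J'*\beta$.
\end{itemize}
\end{lemma}

\proof The range of $s$ follows from Lemma~\ref{pairs}. By (\ref{criterion}),
\begin{equation}\label{alloccur}
\parbox{0.85\textwidth}{for every $I$-pair of $F$, every column of sum $s$ occurs on the other $p$ rows of $F$.}
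\end{equation}

(i) Suppose some $I^c$-pair is disjoint from some $I$-pair. As $2\le s+1\le p$, there is a column of sum $s+1$ on the rows outside the $I^c$-pair with 1's on the $I$-pair. It does not occur in $F$, so $F\prec Q_{s+1}$.

We may therefore assume that every $I^c$-pair meets every $I$-pair. Take a copy of $F$ in the product of $s+1$ factors $I_n$ and $p-s$ factors $I_n^c$.

We claim that two factors cannot each contain two rows of $F$. They would give two disjoint pairs, necessarily of the same kind. Say these are $I$-pairs $\{u,v\}$ and $\{u',v'\}$; the other case is complementary. An $I^c$-pair meets both, so we may take it to be $\{u,u'\}$. Every column has a 1 in $u$ or $u'$, and hence a 0 in $v$ or $v'$. So $\{v,v'\}$ is an $I$-pair disjoint from $\{u,u'\}$, a contradiction.

Nor can a factor contain three rows of $F$. If it is $I_n$, then an $I^c$-pair meets all three $I$-pairs among these rows, so it is one of them. Its two rows are complementary, and so the third row is all 0's. If the factor is $I_n^c$, the same argument gives two complementary rows and a third row of all 1's. Since $1\le s\le p-1$, both outcomes contradict (\ref{alloccur}).

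There are $p+2$ rows and $p+1$ factors, so one factor contains two rows and every other factor contains one. If the exceptional factor is $I_n$, the two columns having a 1 in one of its rows, a 1 in the other $I_n$-rows and a 0 in the $I_n^c$-rows each occur at most once. This gives $F\prec P_s$, which is excluded. So the exceptional factor is $I_n^c$, and the same reasoning gives $F\prec Q_{s+1}$.

(ii) We need three distinct rows with $u\le\bar v$ and $u\le w$. Take an $I$-pair $\{u,v\}$. By (\ref{alloccur}) and $1\le s\le p-1$, no $T$-pair lies among the other rows. So some $T$-pair contains, say, $u$. If it is $\{u,v\}$, then one of these two rows is all 0's; we call that row $u$ and take any third row as $w$. Otherwise it is $\{u,w\}$ with $w\ne v$. If $u\le w$ we are done. If $w\le u$, then $w\le\bar v$, and we exchange the names $u$ and $w$.

(iii) Keep the rows $u,v,w$ from (ii), and take an $I^c$-pair. Suppose first that it meets $\{u,v\}$.
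\begin{itemize}
\item If it is $\{u,v\}$, then $\bar v=u$ and so $u\le\bar v\le w$.
\item If it is $\{v,y\}$ with $y\ne u$, then $u\le\bar v\le y$.
\item If it is $\{u,y\}$ with $y\ne v$, then $v\le\bar u\le y$.
\end{itemize}
Each of these gives $F\prec(t\cdot G')*\beta$.

Suppose instead that the $I^c$-pair is disjoint from $\{u,v\}$. Then (\ref{alloccur}) forces $s=p-1$, so $\beta$ is all 1's. If the pair is $\{w,y\}$, use $w,y,v$ as the rows of $J'$. A column of $F$ that equals $\beta$ on the remaining rows has a 1 in $u$. It therefore reads $110$ or $100$ on $w,y,v$, and these columns have multiplicity $t$ in $J'$. If the pair is $\{y,y'\}$ and does not contain $w$, use $y,y',w$ as the rows of $J'$. The remaining rows include $u$ and $v$, so no column of $F$ equals $\beta$ on them. In both cases $F\prec J'*\beta$.\qed

The next lemma finds these four matrices. Let $N$ be an integer such that every 16-colouring of the edges of a complete graph on $N$ vertices has a monochromatic clique on four vertices. If $c$ is a column on all rows except $b$, we write $c^0$ and $c^1$ for its two extensions to row $b$. The proof charges columns to rows by an extremal choice. A forerunner of this is the selection of a small set of implications between rows in \cite{AS05}.

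\begin{lemma}\label{three}
Let $B$ be a matrix, not necessarily simple, with row set $V$, and let $D\subseteq V$. For each $b\in D$ let $M_b$ be an $I$-star on the rows $V-b$ with centre $z_b$, such that
$$\mu(c^1,B)\ge t\quad\hbox{and}\quad\mu(c^0,B)\ge1\qquad\hbox{for all }c\in M_b .$$
If $\sum_{b\in D}|M_b|>2tN|V|$, then $B$ contains $t\cdot G$, or $J$, or both $t\cdot G'$ and $J'$.
\end{lemma}

\proof Assume that $t\cdot G\not\prec B$ and $J\not\prec B$.

Call a column $y$ on $V$ \emph{solid} if, on any three rows, at least $t$ columns of $B$ agree with $y$. Each $c^1$ with $c\in M_b$ is solid. So are $z_b^0$ and $z_b^1$, because by (S1) at least $7t-6t$ members of $M_b$ agree with $z_b$ on any three rows. We write
$$\langle u,v,w\,;\ y_1,y_2,y_3,y_4,y_5\rangle$$
to assert that the solid columns $y_1,\ldots,y_5$ read $000,001,010,011,101$, in this order, on the rows $u,v,w$. Such an assertion gives $t\cdot G\prec B$, so it is a contradiction.

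\smallskip
\noindent{\bf Claim.} {\it Let $c,d\in M_b$, and let $j$ be a row with $c(j)=1$ and $d(j)=z_b(j)=0$. Let $i$ be the private row of $d$. Then every solid $y$ with $y(b)=0$ has $y(i)=y(j)$.}
\smallskip

Indeed, if $y(i)=0$ and $y(j)=1$ then $\langle i,j,b\,;z_b^0,z_b^1,y,c^1,d^1\rangle$. If $y(i)=1$ and $y(j)=0$ then $\langle j,i,b\,;z_b^0,z_b^1,y,d^1,c^1\rangle$.

\smallskip
For a pair $(b,c)$ with $c\in M_b$, let
$$\Delta(b,c)=\{r\in V-b\,:\,c(r)=1,\ z_b(r)=0\}.$$
This set contains the private row of $c$. A \emph{candidate} for $(b,c)$ is a row $b'\in D\cap\Delta(b,c)$ with $z_{b'}(b)=1$. Its \emph{depth} is the number of rows $r\in\Delta(b,c)-b'$ with $z_{b'}(r)=1$. Charge $(b,c)$ to a candidate of least depth if it has a candidate, and otherwise to any row of $\Delta(b,c)$.

Some row $j$ is charged more than $2tN$ times. By (S1), fewer than $2t$ of these pairs have the same $b$. So we can list $N$ pairs $(b_x,c_x)$ charged to $j$ in which the rows $b_x$ are distinct. Write $z_x$ for $z_{b_x}$, so that $z_x(j)=0$ and $c_x(j)=1$. For $x<y$, colour $\{x,y\}$ with
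$$\bigl(z_x(b_y),\ z_y(b_x),\ c_x(b_y),\ c_y(b_x)\bigr).$$
By the choice of $N$, we may assume that this colour is the same for all $1\le x<y\le4$. We are free to reverse the order of these four indices.

\medskip
\noindent{\bf Case 1}. $z_x(b_y)=0$ for all $x\ne y$.

If $c_x(b_y)=0$ for all $x\ne y$, then $\langle b_1,b_2,j\,;z_2^0,c_3^1,z_2^1,c_2^1,c_1^1\rangle$.

Otherwise $c_y(b_x)=1$ for some $x\ne y$. By (S1) choose $d\in M_{b_y}$ with $d(j)=d(b_x)=0$, and let $i$ be its private row. Then $i\notin\{j,b_x,b_y\}$. Since $z_x(b_y)=z_x(j)=0$, the Claim gives $z_x(i)=0$. Hence $\langle i,b_x,b_y\,;z_x^0,z_y^1,z_x^1,c_y^1,d^1\rangle$. So Case 1 cannot occur.

\medskip
\noindent{\bf Case 2}. $z_x(b_y)=0$ and $z_y(b_x)=1$ for all $x<y$.

If $c_x(b_y)=0$ for $x<y$, then $\langle b_3,j,b_2\,;z_2^0,z_2^1,c_1^1,c_2^1,z_3^1\rangle$.

Otherwise $c_x(b_y)=1$ for $x<y$. Then $b_2$ is a candidate for $(b_1,c_1)$, and $b_3$ is a candidate for $(b_2,c_2)$. By the charging rule, $j$ is a candidate for both pairs. In particular $j\in D$, and the centre $\zeta$ of $M_j$ has $\zeta(b_2)=1$.

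Let $r\in\Delta(b_1,c_1)-b_2$ have $z_2(r)=1$, and note that $r\ne j$. Then $\zeta(r)=1$, since otherwise $\langle j,r,b_2\,;z_1^0,\zeta^0,z_2^0,z_2^1,\zeta^1\rangle$. So, for the pair $(b_1,c_1)$, every row counted in the depth of $b_2$ is counted in the depth of $j$. The depth of $j$ also counts $b_2$. Thus $b_2$ has smaller depth than $j$, contrary to the charging rule. So Case 2 cannot occur.

\medskip
\noindent{\bf Case 3}. $z_x(b_y)=1$ for all $x\ne y$.

If $c_x(b_y)=1$ for all $x\ne y$, then the columns $z_1^1,z_2^0,z_1^0,c_1^1,c_2^0,c_1^0$ give $J$ on the rows $b_1,b_2,j$. If $c_x(b_y)=0$ for all $x\ne y$, then $z_1^0,c_2^1,c_3^1,z_1^1,z_3^0,z_2^0$ give $J$ on the rows $b_2,b_3,b_1$. So we may assume that $c_x(b_y)=0$ and $c_y(b_x)=1$ for all $x<y$.

The solid columns $z_3^0,c_1^1,c_2^1,z_2^1$ now give $t\cdot G'$ on the rows $b_3,j,b_2$. It remains to find $J'$.

Choose $d\in M_{b_2}$ with $d(j)=0$, and let $i$ be its private row. Then $i\ne j$, and $i$ is none of the rows $b_x$ because $z_2(i)=0$. Since $c_1(b_2)=0$ and $c_1(j)=1$, the Claim gives $c_1(i)=1$.

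Suppose that $c_3(i)=c_4(i)=0$. If $z_x(i)=0$ for some $x\in\{3,4\}$, then $\langle i,b_x,j\,;z_x^0,c_2^1,z_x^1,c_x^1,c_1^1\rangle$. If not, then $\langle b_4,i,b_3\,;c_2^1,c_3^1,c_1^1,z_4^0,z_2^1\rangle$. Hence $c_x(i)=1$ for some $x\in\{3,4\}$. The columns $d^1,z_2^1,d^0,c_x^1,c_2^1,c_1^1$ then give $J'$ on the rows $b_2,i,j$.\qed

\noindent{\bf Proof of Theorem~\ref{main}: } If (b) fails, some $(k-1)$-fold product avoids $F$, and $\forb(m,F)$ is $\Omega(m^{k-1})$. So (a) implies (b). Lemma~\ref{pairs} and Lemma~\ref{blocked}(i) show that (b) implies (c).

To see that (c) implies (b), take two rows from one factor of a $(p+1)$-fold product and one row from each other factor. If some factor is $T_n$, this gives $U$. Otherwise, let $a$ be the number of factors $I_n$. We obtain $P_{a-1}$ when $a\ge1$, and $Q_a$ when $a\le p$.

Now assume (b), and let $A$ be simple and $m$-rowed with $F\not\prec A$. Let $R\subseteq[m]$ with $|R|=n\ge p$. We verify (\ref{fewcubes}). The links that are not large contribute at most $2^p\cdot224t^2\binom np$. In each large link choose a star as in Lemma~\ref{stars}.

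Suppose the star chosen in $L_R(S,\alpha)$ is an $I$-star, and let $s$ be the sum of $\alpha$. Then $F\not\prec P_s$, so $s\le p-1$, and there is a row $b\in S$ with $\alpha(b)=0$. Fix one such row. Assign the star to $(S',\beta)$, where $S'=S-b$ and $\beta$ is the restriction of $\alpha$ to $S'$. Note that $\beta$ has sum $s$.

Consider a pair $(S',\beta)$ that receives a star. Let $B$ be the matrix on the rows $R\setminus S'$ whose columns are the members $y$ of $L_R(S',\beta)$, each taken $\mu((\beta,y),A|_R)$ times. By the definition of a link,
$$H\prec B\quad\hbox{implies}\quad H*\beta\prec A$$
for each of $H=t\cdot G,\ t\cdot G',\ J,\ J'$. By Lemma~\ref{blocked}, $B$ therefore contains neither $t\cdot G$ nor $J$, and does not contain both $t\cdot G'$ and $J'$.

The stars assigned to $(S',\beta)$ belong to different rows $b$. If $c$ is in the star of row $b$, then $c\in L_R(S'+b,\beta0)$, so $\mu(c^1,B)\ge t$ and $\mu(c^0,B)\ge1$. By Lemma~\ref{three} these stars have total size at most $2tNn$.

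There are $2^{p-1}\binom{n}{p-1}$ pairs $(S',\beta)$. The $I^c$-stars satisfy the same bound, by applying the argument to $A^c$ and $F^c$. Each large link is at most $32t$ times the size of its star, and $n\binom{n}{p-1}\le p^2\binom np$. So the left side of (\ref{fewcubes}) is at most
$$2^p\cdot224t^2\binom np+32t\cdot2^p\binom{n}{p-1}\cdot2tNn\ \le\ 2^pt^2(224+64Np^2)\binom np .$$
Lemma~\ref{iterate} gives $\ncols{A}\le2^{p+1}t^3(224+64Np^2)\binom{m+p}{p}$. This proves (a) and the stated bound.\qed

\section{Some applications and limits of the Induction}\label{applications}

Computing $X(F)$ is NP-hard in general \cite{Raggi}. The second boundary is easy to recognize.

\begin{cor}
Let $F$ be $k$-rowed with $k\ge3$. Whether $\forb(m,F)$ is $O(m^{k-2})$ can be decided in time polynomial in the size of $F$. The answer is unchanged if every repeated column of $F$ is replaced by exactly two copies.
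\end{cor}

\proof Use Theorem~\ref{main}(c). By (\ref{criterion}), $F\prec P_s$ exactly when some $I$-pair has fewer than $\binom ps$ columns $\sigma$ of sum $s$ for which $10\sigma$ or $01\sigma$ is repeated. The test for $Q_s$ is the same with $I^c$-pairs, and the test for $U$ asks only for a $T$-pair.\qed

Lemma~\ref{iterate} is also useful for matrices with many more than $p+2$ rows. We combine it with the following result of Balogh and Bollob\'as.

\begin{thm}[\cite{BB}]\label{bb}
For each $\ell$ there is a constant $c_\ell$ such that every simple matrix with more than $c_\ell$ columns contains $I_\ell$, $I_\ell^c$ or $T_\ell$.
\end{thm}

\begin{thm}\label{unavoidable}
Let $p\ge1$ and $t,\ell\ge2$ be given. Let ${\cal F}$ consist of $t\cdot(T_\ell\times K_p)$ together with $I_\ell*\alpha$ and $I_\ell^c*\alpha$ for all $p$-rowed columns $\alpha$. Then $\forb(m,{\cal F})$ is $\Theta(m^p)$.
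\end{thm}

\proof Let $A$ be simple and avoid ${\cal F}$. A link with $|S|=p$ contains neither $I_\ell$ nor $I_\ell^c$. It does not contain $T_{t\ell}$ either, since $t\cdot T_\ell\prec T_{t\ell}$. By Theorem~\ref{bb} it has at most $c_{t\ell}$ members, and Lemma~\ref{iterate} gives the upper bound. Each member of ${\cal F}$ has a column of sum at least $p+1$, so the product of $p$ identity matrices gives the lower bound.\qed

The light corner is necessary here. The product of $p+1$ identity matrices has no repeated column with $p+1$ 1's on any set of rows. So it avoids $t\cdot(H\times K_p)$ for each of $H=I_\ell,I_\ell^c,T_\ell$.

Finally, Corollary~\ref{top} does not extend to $X(F)=k-2$. The counterexamples of Anstee, Sali and Wu \cite{ASW} are extensions of the 4-cycle. We verify the form of their example that we need, using a hypergraph of the kind constructed by Mubayi \cite{Mubayi}. Let ${\bf 1}_j$ be the column of $j$ 1's.

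\begin{thm}[see \cite{ASW}]\label{sharp}
Let $k\ge6$ and $F={\bf 1}_{k-4}\times I_2\times I_2$. Then $X(F)=k-2$, but $\forb(m,F)$ is $\Omega(m^{k-5/2})$.
\end{thm}

\proof Each column of $F$ has sum $k-2$. The product of $k-2$ identity matrices contains $F$, and the product of $k-3$ does not. Any other $(k-2)$-fold product has a factor $I_n^c$ or $T_n$. That factor contains ${\bf 1}_{k-4}\times K_1$, and three further factors contain $K_3$. As $I_2\times I_2\prec K_4$, we get $X(F)=k-2$.

Let $n=\lfloor m/(k-2)\rfloor$, and let $\Sigma\subseteq{\mathbb Z}_n$ be a Sidon set of size $\Omega(\sqrt n)$. Use $k-2$ copies of ${\mathbb Z}_n$ as rows. Take a column with 1's in positions $x_1,\ldots,x_{k-2}$, one from each copy, whenever $x_1+\cdots+x_{k-2}\in\Sigma$. There are $n^{k-3}|\Sigma|$ such columns.

A copy of $F$ would use four columns that agree in $k-4$ coordinates and equal $(x,y)$, $(x,y')$, $(x',y)$, $(x',y')$ in the other two. Then $y-y'\ne0$ would be a difference of elements of $\Sigma$ in two ways, which is impossible.\qed

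Our results leave two natural questions open. For five rows, Corollary~\ref{top} covers every $F$ predicted to be cubic or larger, but not those predicted to be quadratic. Also, Lemma~\ref{blocked} uses the fact that a single matrix has pairs of all three kinds, so our proof does not give the second boundary for forbidden families.

\end{document}
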